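\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of global existence for backward stochastic differential equations on a compact Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Ye proved that the $L^2(\T^m;N)$-valued BSDE has a global solution for every compact Riemannian manifold $N$, by adapting the partial regularity theory of the harmonic map heat flow. We give a short proof that uses no partial differential equation: the solution is built forward in time by a doubling strategy along geodesics. The argument solves the equation at every $x\in\T^m$. On a connected $N$ it allows any measurable terminal value and any initial point.
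\end{abstract}

\section{Introduction}

Let $N\subset\R^L$ be a compact Riemannian manifold with second fundamental form $A$, and let $B$ be an $m$-dimensional Brownian motion. We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi-\sum_{i=1}^m\int_t^T Z_s^i\,dB_s^i-\frac12\sum_{i=1}^m\int_t^T A(Y_s)(Z_s^i,Z_s^i)\,ds+\int_t^T f(Y_s,Z_s)\,ds,
\end{equation}
where $Y_t\in N$ and $Z_t^i\in T_{Y_t}N$. For $f=0$ it asks for a martingale on $N$ that ends at $\xi$.

The term containing $A$ is quadratic in $Z$, so the Lipschitz theory of Pardoux and Peng \cite{PP} does not apply, and a quadratic system may have no solution even when $\xi$ is bounded \cite{FR}. Martingales with a prescribed limit were constructed by Kendall \cite{Ke}, Picard \cite{P2} and Darling \cite{Da} under convexity or smallness conditions. Blache \cite{B1,B2} included a drift, working in one chart.

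Chen and Ye \cite{CY} introduced the global formulation \eqref{bsde}. Their main theorem \cite[Theorem 3.6]{CY} takes $\xi=h(B_T+x)$ with $h\in C^1(\T^m;N)$. It gives an $L^2(\T^m;N)$-valued solution for every $T$, with no convexity condition on $N$. Their proof, the only one we know of, follows Struwe \cite{St} and Chen and Struwe \cite{CS}. It passes through a penalized parabolic system, a monotonicity formula, a Bochner inequality, a small-energy regularity theorem and a bound on the size of the singular set.

We prove the same theorem by steering $Y$ towards $\xi$. Choose times $t_k\uparrow T$ and approximations $\xi_k$ of $\xi$ that are known at time $t_k$. Suppose that $Y_{t_k}$ is at distance $r$ from $\xi_k$. During $[t_k,t_{k+1}]$ we move along a geodesic through these two points, by a signed length that is a martingale ending at $\pm r$. Up to a small error due to $f$, we finish either at $\xi_k$ or within distance $2r$ of it, each with probability $1/2$. This multiplies the expected \emph{square root} of the distance by at most $2^{-1/2}$. The step contributes $r^2$ to $\E\int|Z|^2dt$, and $r^2\le D^{3/2}\sqrt r$, where $D$ is the diameter of $N$. Hence the total cost is finite and $Y_t\to\xi$.

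Three comments place this argument in context.
\begin{itemize}
\item[(1)] It needs only It\^o's formula, an ordinary differential equation and a measurable choice of geodesics. It also settles the two questions raised after Theorem 3.6 of \cite{CY}: no exceptional set of points $x$ is needed, and solutions are not unique.

\item[(2)] The solution obtained in the proof in \cite{CY} has the form $v(T-t,B_t+x)$, with $v$ a weak solution of a perturbed harmonic map heat flow. This form is required neither by the definition of a solution nor by the theorem. Our solution depends on the past of $B$, and we do not claim a new proof of the Chen--Struwe theorem.

\item[(3)] The devices we combine are classical. Chasing approximations of $\xi$ on intervals that accumulate at $T$ is the method of Dudley's representation theorem \cite{Du}, extended in \cite{ESY}. There the integrand is in general square integrable only pathwise. The doubling strategy is the gambler's one; see \cite{HK} for continuous time. We absorb the drift by the transformation of Doss \cite{Do} and Sussmann \cite{Su}. Running a real martingale along a geodesic is a standard construction \cite{E}, and related ideas occur in work on barycentres \cite{Ar,EM}. On the circle with $f=0$, existence and non-uniqueness follow by lifting $\xi$ to $\R$; that case is studied in \cite{P1}. Recently Wang \cite{W} has pasted together solutions moving on segments, for a different quadratic system. What we add is the observation that on a compact manifold the doubling strategy has finite expected cost, even with a drift.
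\end{itemize}

Section \ref{s2} fixes the setting. Section \ref{s3} states the theorems and an application to martingales, and Section \ref{s4} contains the proofs.

\section{Preliminaries and notations}\label{s2}

\subsection{Geodesics on a sub-manifold}

Let $N$ be a smooth compact Riemannian manifold without boundary, isometrically embedded in $\R^L$. \emph{We assume that $N$ is connected.} For the theorem of Chen and Ye this loses nothing, since $N$ can be replaced by the component containing the connected set $h(\T^m)$. Let $\rho$ be the Riemannian distance and $D$ the diameter. We regard $TN$ as the sub-manifold $\{(p,u):p\in N,\ u\in T_pN\}$ of $\R^{2L}$, and put
\[
K:=\{(p,u)\in TN:\ |u|\le D\}.
\]
This set is compact. For $w=(p,u)\in TN$ and $s\in\R$, let
\[
\gamma(s,w):=\exp_p(su),\qquad \Phi_s(w):=\big(\gamma(s,w),\partial_s\gamma(s,w)\big).
\]
Thus $\Phi$ is the geodesic flow. It is smooth and preserves $|u|$, and the geodesic equation reads
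\begin{equation}\label{geo}
\partial_s^2\gamma=A(\gamma)(\partial_s\gamma,\partial_s\gamma).
\end{equation}

For $v\in T_pN$, the \emph{horizontal lift} of $v$ at $(p,u)$ is $(v,A(p)(v,u))\in\R^{2L}$. It is the initial velocity in $TN$ of the parallel transport of $u$ along a curve leaving $p$ with velocity $v$. So it is tangent to $TN$, and the derivative of $|u|^2$ in its direction is zero.

We use one standard selection result: a continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem 6.9.7]{Bo}. By the Hopf--Rinow theorem, $(p,u)\mapsto(p,\exp_pu)$ maps the compact set $\{(p,u)\in K:|u|=\rho(p,\exp_pu)\}$ onto $N\times N$. Hence there is a Borel map $\ell:N\times N\to K$ such that
\begin{equation}\label{sel}
\ell(p,q)=(p,u),\qquad \exp_pu=q,\qquad |u|=\rho(p,q).
\end{equation}

\subsection{The generator $f$}

The following is part of \cite[Assumption 2.1]{CY}. The bounds on the derivatives of $f$ imposed there will not be needed.

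\begin{assumption}\label{ass}
The map $(p,z)\mapsto f(p,z)\in T_pN$, defined for $p\in N$ and $z=(z^1,\dots,z^m)\in(T_pN)^m$, is of class $C^1$, and $|f(p,z)|\le C_0(1+|z|)$ for some constant $C_0$.
\end{assumption}

In \cite{CY}, equation \eqref{bsde} is written with extensions $\bar A,\bar f$ to the ambient space. They agree with $A,f$ at points of $N$ and tangent vectors, which are the only arguments that occur below.

\subsection{Other notations}

Fix $T>0$ and a standard Brownian motion $B=(B^1,\dots,B^m)$ on $(\Omega,\F,\PP)$. Let $(\F_t)$ be its completed natural filtration and $\mathscr P$ the predictable $\sigma$-field. Borel $\sigma$-fields are denoted by $\B$. Functions on $\T^m=\R^m/\mathbb Z^m$ are identified with periodic functions on $\R^m$, and $L^2(\T^m;N)$ consists of the elements of $L^2(\T^m;\R^L)$ with values in $N$ a.e. The constants $c,C_1,C_2$ depend only on $N\subset\R^L$, $C_0$ and $T$.

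\section{Main theorems and their applications}\label{s3}

\subsection{$N$-valued BSDE}

The next notion is \cite[Definition 3.1]{CY} with exponent $q=2$.

\begin{definition}\label{d1}
An \emph{$N$-valued solution} of \eqref{bsde} is a predictable pair $(Y,Z)$ such that $Y$ is $N$-valued and a.s.\ continuous, $Z^i_t\in T_{Y_t}N$ for $dt\times\PP$-a.e.\ $(t,\omega)$ and all $i$, $\E\int_0^T|Z_t|^2dt<\infty$, and a.s.\ \eqref{bsde} holds for all $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{t1}
Under Assumption \ref{ass}, for every $\F_T$-measurable $\xi:\Omega\to N$ and every $y\in N$, equation \eqref{bsde} has an $N$-valued solution with $Y_0=y$.
\end{theorem}

\subsection{$L^2(\T^m;N)$-valued BSDE}

We now recall \cite[Definition 3.5]{CY}.

\begin{definition}\label{d2}
Given $h:\T^m\to N$, an \emph{$L^2(\T^m;N)$-valued solution} is a pair $(Y,Z)$ of predictable processes, with values in $L^2(\T^m;N)$ and $L^2(\T^m;\R^{mL})$ respectively, such that:
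\begin{itemize}
\item[(a)] $t\mapsto Y_t$ is a.s.\ continuous in $L^2$, and
$\E\sup_{t\le T}\|Y_t\|_{L^2}^2+\E\int_0^T\|Z_t\|_{L^2}^2dt<\infty$;
\item[(b)] $Z_t^{x,i}\in T_{Y_t^x}N$ for $dt\times dx\times\PP$-a.e.\ $(t,x,\omega)$ and all $i$;
\item[(c)] for some version of $(Y,Z)$ and a.e.\ $x$, the pair $(Y^x,Z^x)$ a.s.\ satisfies \eqref{bsde} with $\xi=h(B_T+x)$ for all $t\in[0,T]$.
\end{itemize}
\end{definition}

The first assertion of the following theorem is \cite[Theorem 3.6]{CY}.

\begin{theorem}\label{t2}
Under Assumption \ref{ass}, for every $h\in C^1(\T^m;N)$ and every $T>0$ there is an $L^2(\T^m;N)$-valued solution on $[0,T]$.

Moreover, given $y\in N$, it can be chosen so that for every $x\in\T^m$ the pair $(Y^x,Z^x)$ is an $N$-valued solution with $Y_0^x=y$ and $\xi=h(B_T+x)$, and
$\sup_x\E\int_0^T|Z_t^x|^2dt<\infty$.
\end{theorem}

\begin{remark}
Since $y$ is arbitrary, uniqueness fails for every $h$ as soon as $\dim N\ge1$. This is consistent with the uniqueness statements in \cite{CY}, which concern solutions with bounded $Z$.
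\end{remark}

\subsection{Martingales with given end points}

A continuous $N$-valued semimartingale $Y$ is a \emph{$\nabla$-martingale} if $g(Y)-\frac12\int{\rm Hess}\,g(dY,dY)$ is a local martingale for all $g\in C^2(N)$.

\begin{corollary}
For every $y\in N$ and every $\F_T$-measurable $\xi:\Omega\to N$, there is a $\nabla$-martingale with $Y_0=y$ and $Y_T=\xi$.
\end{corollary}

\begin{proof}
Use Theorem \ref{t1} with $f=0$. Let $\bar g$ be a $C^2$ extension of $g$ to $\R^L$. Differentiating $\bar g$ twice along a geodesic and using \eqref{geo} gives
${\rm Hess}\,g(u,u)=d^2\bar g(u,u)+d\bar g(A(u,u))$. The claim is then It\^o's formula for $\bar g(Y)$.
\end{proof}

\section{The proof of Theorem \ref{t1} and Theorem \ref{t2}}\label{s4}

We shall solve \eqref{bsde} in its forward form
\begin{equation}\label{fwd}
dY_t=\sum_{i=1}^mZ_t^i\,dB_t^i+\frac12\sum_{i=1}^mA(Y_t)(Z_t^i,Z_t^i)\,dt-f(Y_t,Z_t)\,dt .
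\end{equation}

First we realize a fair coin toss on an interval $[a,b]$, where $0\le a<b\le T$. Discard the null event $\{B^1_b=B^1_a\}$ and let $\e:={\rm sign}(B_b^1-B_a^1)$. With $G$ the standard normal distribution function, put for $a\le t<b$
\[
M_t:=\E[\e\,|\,\F_t]=2G\Big(\frac{B_t^1-B_a^1}{\sqrt{b-t}}\Big)-1,\qquad
H_t:=\frac{2}{\sqrt{b-t}}\,G'\Big(\frac{B_t^1-B_a^1}{\sqrt{b-t}}\Big),
\]
and set $M_b:=\e$, $H_b:=0$. Both processes are continuous on $[a,b]$ and independent of $\F_a$. We have $M_a=0$, $|M|\le1$ and, by It\^o's formula, $dM_t=H_t\,dB_t^1$. Since $0\le H_t\le(b-t)^{-1/2}$,
\begin{equation}\label{coin}
\int_a^bH_t\,dt\le2\sqrt{b-a},\qquad \E\int_a^bH_t^2\,dt=\E M_b^2=1.
\end{equation}

The first lemma carries out one step of the strategy. For $f=0$ the process in it is simply $Y_t=\gamma(M_t,\ell(p,q))$. For general $f$ we let the geodesic move.

\begin{lemma}\label{l1}
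Let $p,q$ be $\F_a$-measurable and $N$-valued. There is a continuous adapted solution $(Y,Z)$ of \eqref{fwd} on $[a,b]$ with $Y_a=p$, $Y_t\in N$ and $Z_t^i\in T_{Y_t}N$, such that for all $t\in[a,b]$
\begin{align}
|Z_t|&=H_t\,\rho(p,q),\label{cost}\\
\rho(Y_t,q)&\le(1-M_t)\,\rho(p,q)+C_1\sqrt{b-a}.\label{dist}
\end{align}
It has the form $(Y_t,Z_t)=\Psi_t(\omega,p,q)$, where the map $\Psi_t$ does not depend on the choice of the random variables $p,q$, is continuous in $t$, and is $\F_t\otimes\B(N\times N)$-measurable.
\end{lemma}

\begin{proof}
For $\lambda\in\R$ and $w=(p',u)\in TN$, write $f_\lambda(w):=f(p',(\lambda u,0,\dots,0))$. Let $F_\lambda(w)$ be the horizontal lift of $-f_\lambda(w)$ at $w$. Pull this vector field back by the geodesic flow:
\[
V(s,\lambda,w):=(d_w\Phi_s)^{-1}F_\lambda(\Phi_s(w))\in T_w(TN).
\]
The map $V$ is $C^1$. The derivative of $|u|^2$ along $V(s,\lambda,\cdot)$ vanishes, because this is true of $F_\lambda$ and $\Phi_s$ preserves $|u|$. Taking the first component of $d_w\Phi_s\,V=F_\lambda\circ\Phi_s$ gives
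\begin{equation}\label{V1}
d_w\gamma(s,w)\,V(s,\lambda,w)=-f_\lambda(\Phi_s(w)).
\end{equation}
By Assumption \ref{ass}, $|F_\lambda|\le c(1+|\lambda|)$ on $K$. The set $K$ is compact and invariant under $\Phi$, so after enlarging $c$,
\begin{equation}\label{V2}
|d_w\gamma(\sigma,w)\,V(s,\lambda,w)|\le c(1+|\lambda|),\qquad s,\sigma\in[-1,1],\ w\in K.
\end{equation}

For each $\omega$ and each $w\in K$, consider the ordinary differential equation
\[
\dot R_t=V(M_t,H_t,R_t),\qquad R_a=w.
\]
It conserves $|u|$, so its solution stays in $K$ and exists on all of $[a,b]$. The solution $R_t(w)$ is continuous in $(t,w)$. It also depends continuously on the path of $(M,H)$ on $[a,t]$, and hence is $\F_t$-measurable. Now take $w=\ell(p,q)$, write $R_t=R_t(w)$, and define
\[
(Y_t,U_t):=\Phi_{M_t}(R_t),\qquad Z_t:=(H_tU_t,0,\dots,0).
\]
This pair has the stated form $\Psi_t(\omega,p,q)$. We have $Y_a=p$, $U_t\in T_{Y_t}N$ and $|U_t|=\rho(p,q)$, which gives \eqref{cost}.

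The process $R$ is adapted and has $C^1$ paths. It\^o's formula for $Y_t=\gamma(M_t,R_t)$, together with \eqref{geo} and \eqref{V1}, yields
\begin{align*}
dY_t&=\partial_s\gamma\,dM_t+\tfrac12\,\partial_s^2\gamma\,H_t^2\,dt+d_w\gamma\,\dot R_t\,dt\\
&=H_tU_t\,dB_t^1+\tfrac12A(Y_t)(H_tU_t,H_tU_t)\,dt-f(Y_t,Z_t)\,dt.
\end{align*}
This is \eqref{fwd}.

Finally fix $t$ and $\omega$. The curve $\tau\mapsto\gamma(M_t,R_\tau)$, $a\le\tau\le t$, lies in $N$ and joins $\gamma(M_t,w)$ to $Y_t$. By \eqref{V2} and \eqref{coin}, its length is at most
\[
c\int_a^b(1+H_\tau)\,d\tau\le C_1\sqrt{b-a},\qquad C_1:=c(\sqrt T+2).
\]
By \eqref{sel}, the geodesic $\gamma(\cdot,w)$ has speed $\rho(p,q)$ and $\gamma(1,w)=q$. Hence $\rho(\gamma(M_t,w),q)\le(1-M_t)\rho(p,q)$, and the triangle inequality gives \eqref{dist}.
\end{proof}

The second lemma repeats this step infinitely often.

\begin{lemma}\label{l2}
Let $0=t_0<t_1<\cdots$ be deterministic times increasing to $T$. Let $\xi_k$ be $\F_{t_k}$-measurable and $N$-valued, with $\xi_k\to\xi$ a.s.\ and
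\begin{equation}\label{S}
S:=\sum_{k\ge0}\Big((t_{k+1}-t_k)^{1/4}+\E\sqrt{\rho(\xi_k,\xi_{k+1})}\Big)<\infty.
\end{equation}
Then for every $y\in N$, equation \eqref{bsde} has an $N$-valued solution with $Y_0=y$ and $\E\int_0^T|Z_t|^2dt\le C_2(1+S)$.
\end{lemma}

\begin{proof}
{\bf Step (i)} Set $Y_0:=y$. Once $Y_{t_k}$ is known, define $(Y,Z)$ on $(t_k,t_{k+1}]$ by Lemma \ref{l1}, with $[a,b]=[t_k,t_{k+1}]$, $p=Y_{t_k}$ and $q=\xi_k$. Put $Y_T:=\xi$ and $Z_0=Z_T:=0$. The pair is predictable, $Y$ is continuous on $[0,T)$, and \eqref{fwd} holds there.

{\bf Step (ii)} Let $\e_k$ be the coin of the interval $[t_k,t_{k+1}]$, and put
\[
r_k:=\rho(Y_{t_k},\xi_k),\qquad \eta_k:=C_1\sqrt{t_{k+1}-t_k}+\rho(\xi_k,\xi_{k+1}).
\]
By \eqref{dist} at $t=t_{k+1}$,
\[
r_{k+1}\le(1-\e_k)\,r_k+\eta_k.
\]
The factor $1-\e_k$ is independent of $r_k$ and equals $0$ or $2$ with equal probabilities. Since the square root is subadditive,
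\[
\E\sqrt{r_{k+1}}\le2^{-1/2}\,\E\sqrt{r_k}+\E\sqrt{\eta_k}.
\]
Iterating and summing the geometric series, with $(1-2^{-1/2})^{-1}<4$, we get
\begin{equation}\label{sum}
\sum_{k\ge0}\E\sqrt{r_k}\le4\Big(\sqrt D+\sum_{k\ge0}\E\sqrt{\eta_k}\Big)\le4\big(\sqrt D+(1+\sqrt{C_1})S\big).
\end{equation}

{\bf Step (iii)} On $[t_k,t_{k+1}]$ the process $H$ is independent of $r_k$, and $r_k\le D$. So \eqref{cost}, \eqref{coin} and \eqref{sum} give
\[
\E\int_0^T|Z_t|^2dt=\sum_{k\ge0}\E r_k^2\le D^{3/2}\sum_{k\ge0}\E\sqrt{r_k}\le C_2(1+S).
\]
By \eqref{sum} we also have $r_k\to0$ a.s. Hence, by \eqref{dist},
\[
\sup_{t_k\le t\le t_{k+1}}\rho(Y_t,\xi_k)\le2r_k+C_1\sqrt{t_{k+1}-t_k}\longrightarrow0\quad\text{a.s.}
\]
As $\xi_k\to\xi$, the process $Y$ is a.s.\ continuous at $T$.

The drift in \eqref{fwd} is bounded by a constant times $1+|Z_t|^2$. Therefore all integrals in \eqref{fwd} converge at $T$, and the equation holds on $[0,T]$. Integrating it from $t$ to $T$ gives \eqref{bsde}.
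\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $t_k:=T(1-2^{-k})$ and $\xi_k^x:=h(B_{t_k}+x)$, so that $\xi_k^x\to h(B_T+x)$. With $\Lambda:=\sup|\nabla h|$, we have
$\rho(\xi_k^x,\xi_{k+1}^x)\le\Lambda|B_{t_{k+1}}-B_{t_k}|$. Hence
\[
\E\sqrt{\rho(\xi_k^x,\xi_{k+1}^x)}\le\Lambda^{1/2}m^{1/4}(t_{k+1}-t_k)^{1/4},
\]
and the sum \eqref{S} is bounded uniformly in $x$. For every $x$, Lemma \ref{l2} gives an $N$-valued solution $(Y^x,Z^x)$ with $Y^x_0=y$ and $Y^x_T=h(B_T+x)$, and
\begin{equation}\label{unif}
\sup_{x\in\T^m}\E\int_0^T|Z_t^x|^2dt<\infty.
\end{equation}
It remains to check that this family is a pair of $L^2$-valued processes as in Definition \ref{d2}.

The coins, the null events discarded with them and the maps $\Psi$ of Lemma \ref{l1} do not depend on $x$. By induction on $k$, the pair $(Y^x_t,Z^x_t)$ is thus $\F_t\otimes\B(\T^m)$-measurable and continuous in $t$ on each interval $(t_k,t_{k+1}]$. Also $Y_T^x$ is the value at $T$ of the continuous adapted process $h(B_t+x)$. So $(t,\omega,x)\mapsto(Y_t^x,Z_t^x)$ is $\mathscr P\otimes\B(\T^m)$-measurable.

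For fixed $(t,\omega)$ both functions are bounded in $x$, by compactness of $N$ and \eqref{cost}. By Fubini's theorem, their inner products with any fixed element of $L^2$ are predictable. Since $L^2$ is separable, $Y$ and $Z$ are predictable $L^2$-valued processes.

Each $Y^x$ is continuous on $[0,T)$ and a.s.\ continuous at $T$. By Fubini's theorem again, for a.e.\ $\omega$ the path $Y^x(\omega)$ is continuous on $[0,T]$ for a.e.\ $x$. Bounded convergence then shows that $t\mapsto Y_t$ is a.s.\ continuous in $L^2$. The bounds in (a) follow from the boundedness of $N$ and \eqref{unif}. Properties (b) and (c) hold for every $x$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $X_t:=\E[\xi\,|\,\F_t]\in\R^L$. Since $B$ is continuous, $\F_T$ is generated by the $\F_t$ with $t<T$, so $X_t\to\xi$ in $L^1$ as $t\uparrow T$. Put $t_0:=0$ and choose strictly increasing times $t_k\in[T(1-2^{-k}),T)$ with $\E|X_{t_k}-\xi|\le2^{-k}$ for $k\ge1$.

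Let $\xi_k$ be a point of $N$ nearest to $X_{t_k}$. It can be chosen as a Borel function of $X_{t_k}$: apply the selection result of Section \ref{s2} to the compact set of pairs consisting of a point of the convex hull of $N$ and one of its nearest points in $N$. Then $|\xi_k-\xi|\le2|X_{t_k}-\xi|$.

On a compact connected sub-manifold, $\rho(p,q)\le c|p-q|$. Therefore $\E\rho(\xi_k,\xi)\le c\,2^{1-k}$ for $k\ge1$. This gives $\xi_k\to\xi$ a.s.\ and, by Jensen's inequality, \eqref{S}. Lemma \ref{l2} now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Arnaudon, Barycentres convexes et approximations des martingales continues dans les vari\'et\'es, \emph{S\'eminaire de Probabilit\'es} XXIX (1995), 70--85.

\bibitem{B1} F. Blache, Backward stochastic differential equations on manifolds, \emph{Probab. Theory Related Fields} 132 (2005), 391--437.

\bibitem{B2} F. Blache, Backward stochastic differential equations on manifolds II, \emph{Probab. Theory Related Fields} 136 (2006), 234--262.

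\bibitem{Bo} V. I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, 2007.

\bibitem{CY} X. Chen and W. Ye, A study of backward stochastic differential equation on a Riemannian manifold, \emph{Electron. J. Probab.} 26 (2021). Statement numbers refer to arXiv:2010.02465.

\bibitem{CS} Y. Chen and M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, \emph{Math. Z.} 201 (1989), 83--103.

\bibitem{Da} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, \emph{Ann. Probab.} 23 (1995), 1234--1261.

\bibitem{Do} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{Du} R. M. Dudley, Wiener functionals as It\^o integrals, \emph{Ann. Probab.} 5 (1977), 140--141.

\bibitem{E} M. \'Emery, \emph{Stochastic Calculus in Manifolds}, Springer, 1989.

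\bibitem{EM} M. \'Emery and G. Mokobodzki, Sur le barycentre d'une probabilit\'e dans une vari\'et\'e, \emph{S\'eminaire de Probabilit\'es} XXV (1991), 220--233.

\bibitem{ESY} M. \'Emery, C. Stricker and J. A. Yan, Valeurs prises par les martingales locales continues \`a un instant donn\'e, \emph{Ann. Probab.} 11 (1983), 635--641.

\bibitem{FR} C. Frei and G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, \emph{Math. Financ. Econ.} 4 (2011), 161--182.

\bibitem{HK} J. M. Harrison and D. M. Kreps, Martingales and arbitrage in multiperiod securities markets, \emph{J. Econom. Theory} 20 (1979), 381--408.

\bibitem{Ke} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, \emph{Proc. London Math. Soc.} 61 (1990), 371--406.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

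\bibitem{P1} J. Picard, Martingales sur le cercle, \emph{S\'eminaire de Probabilit\'es} XXIII (1989), 147--160.

\bibitem{P2} J. Picard, Martingales on Riemannian manifolds with prescribed limit, \emph{J. Funct. Anal.} 99 (1991), 223--261.

\bibitem{St} M. Struwe, On the evolution of harmonic maps in higher dimensions, \emph{J. Differential Geom.} 28 (1988), 485--502.

\bibitem{Su} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{W} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762 (2026).

\end{thebibliography}

\end{document}
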